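\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Stationary states by symmetry and a sum of squares]
{Stationary states of the cubic conformal flow on $\mathbb{S}^3$ by symmetry and a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the results of Bizo\'n, Hunik-Kostyra and Pelinovsky on the stationary
states that bifurcate from the first two eigenmodes of the cubic conformal flow.
The branches are counted from the cubic normal form alone, by using symmetry and one explicit solution.
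The two explicit families of constrained minimizers are obtained from a sum-of-squares identity
for the energy, with no perturbation theory for eigenvalues. The identity also shows that these
states are global constrained minimizers, nondegenerate and orbitally stable, on their whole
interval of existence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Small solutions of the conformally invariant cubic wave equation on $\mathbb{S}^3$ exchange energy
between modes with integer frequencies. On long time scales this exchange is modelled by the
\emph{cubic conformal flow} of \cite{bal},
\begin{equation}\label{flow}
i(n+1)\frac{d\alpha_n}{dt}=\sum_{\substack{j,k,l\ge0\\ n+j=k+l}}S_{njkl}\,\bar\alpha_j\alpha_k\alpha_l,
\qquad S_{njkl}=\min(n,j,k,l)+1 .
\end{equation}
The flow conserves the energy
\[
H=\sum_{n+j=k+l}S_{njkl}\,\bar\alpha_n\bar\alpha_j\alpha_k\alpha_l
\]
and the three quantities
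\[
Q=\sum_n(n+1)|\alpha_n|^2,\quad E=\sum_n(n+1)^2|\alpha_n|^2,\quad
Z=\sum_n(n+1)(n+2)\bar\alpha_{n+1}\alpha_n .
\]

A \emph{stationary state} is a solution of the form $\alpha_n(t)=A_ne^{-i\lambda t+in\omega t}$.
The simplest are the single modes $A=e_N$, with $\lambda-N\omega=1$. Among the explicit states
found in \cite{bal} are the \emph{ground state}
\begin{equation}\label{ground}
A_n=(1-p^2)p^n,\qquad \lambda=1,\quad\omega=0,\qquad |p|<1,
\end{equation}
and the \emph{pair of states}
\begin{equation}\label{pair}
A_n=c\left[(1-p^2)n-\tfrac12\left(1+5p^2\pm\sqrt{1-14p^2+p^4}\right)\right]p^n,
\end{equation}
where $c\neq0$ is real, $0<p\le2-\sqrt3$, and
\begin{equation}\label{freq}
\lambda+\omega=\tfrac76\,Q(A),\qquad \omega=\tfrac16\,E(A).
\end{equation}

Bizo\'n, Hunik-Kostyra and Pelinovsky \cite{BHP20} studied the real stationary states near $e_0$
and $e_1$. Their main result has two parts. The first is a classification (Theorems 1--5 in the
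arXiv version of \cite{BHP20}, the central one being Theorem 2):
{\em one branch leaves each simple bifurcation point, exactly three leave each of the double points
$(\omega,A)=(1/6,e_0)$ and $(1/12,e_1)$, and exactly two leave the double point $(1/15,e_1)$.}
The second is variational (the introduction and Lemmas 5 and 10 there):
{\em the ground state is a constrained maximizer of $H$; the states \eqref{pair} with small $p$
and the branch leaving $(3/35,e_1)$ are orbitally stable local minimizers of $H$ for fixed $Q$ and $E$;
the other branches are saddle points.}
Their proof expands the bifurcation equations at $(1/6,e_0)$ to fourth order. It then follows the small
eigenvalues of $7\times7$ blocks of the Hessian to as high as sixth order, and corrects the count for the constraints.

The purpose of this paper is to prove both parts without these expansions. We use three observations.
\begin{itemize}
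\item At the double point $(1/6,e_0)$, the equations for the mixed branch are regular in the unknowns
$\omega$ and $A_3^2$. The cubic normal form therefore allows only one curve of solutions, and
\eqref{pair} shows which curve it is.
\item The quantity $6H-7Q^2+E^2$ is an explicit sum of squares that vanishes at \eqref{pair}.
\item At a simple bifurcation the two constraints and the two phases remove the kernel of the Hessian,
so the splitting of its zero eigenvalue need not be computed.
\end{itemize}
The second observation gives more than \cite{BHP20}:
{\em for every admissible $p$, the states \eqref{pair} are nondegenerate global minimizers of $H$
for fixed $Q$ and $E$.} For $p$ not small, local minimality was checked numerically in
\cite{BHP20}, and global minimality was left open.

The reduction of a quartic inequality to quadratic forms in the products $\alpha_k\alpha_{n-k}$
was used in \cite{BHP19} to prove $H\le Q^2$, and we start from the same forms.
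The closest analogue of our lower bound concerns the lowest Landau level equation. It was formulated
by De Clerck and Evnin \cite{DE} and proved by Schwinte \cite{Sch}, who also found the minimizers and
pointed out an earlier version in \cite{LS}. Bounds of this kind for the class of systems in \cite{BBE},
which contains \eqref{flow}, were developed by Craps, De Clerck and Evnin \cite{CDE}; we rely here on the
account in \cite[Section 2.2]{Ev}. We therefore claim no priority for the inequality as a statement.
Our contribution is the elementary identity behind it and its use in this problem.
Invariant sublattices of modes were used in \cite{GGT,BHP20}, and the factorization of bifurcation
equations by symmetry is standard \cite{GSS88}.

\medskip
{\bf Organization of the paper.} Section \ref{sec-prel} sets up the variational problem.
The classification is proved in Section \ref{sec-bif}. Section \ref{sec-sos}, which is independent of
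Section \ref{sec-bif}, treats the states \eqref{ground} and \eqref{pair}. Section \ref{sec-other}
treats the remaining branches. No result of \cite{BHP20} is used.

\medskip
{\bf Notations.} We write $\N=\{0,1,\dots\}$, $M={\rm diag}(1,2,\dots)$ and
$\langle a,b\rangle=\sum_na_nb_n$. The space $h^s$ consists of the sequences with $M^s\alpha\in\ell^2(\N)$,
so that $Q$ and $E$ are the squared norms of $h^{1/2}$ and $h^1$. The \emph{orbit} of $A$ is the set of
sequences $(e^{i\theta+in\phi}A_n)_{n\in\N}$ with $\theta,\phi\in\R$. The symbol $\lesssim$ means an
inequality up to a constant factor.

\section{Preliminaries}\label{sec-prel}

We use two published facts about \eqref{flow}. It is globally well posed in $h^1$, with $H$, $Q$, $E$
conserved \cite[Theorem 1]{BHP19}. It also conserves $Z$ \cite[Proposition 3.2]{BBE}. Since
$Z(\alpha(t))=e^{-i\omega t}Z(A)$ for a stationary state, we have $\omega Z(A)=0$.

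\subsection{The second variation}

For $n\le j$, the coefficient $S_{njkl}$ counts the integers $r\in[0,n]$ with $r\le k\le n+j-r$. Hence
\begin{equation}\label{rowsum}
\sum_{k=0}^{n+j}S_{njk,n+j-k}=\sum_{r=0}^n(n+j+1-2r)=(n+1)(j+1).
\end{equation}
By the Cauchy--Schwarz inequality, $H$ is then a bounded quartic form on $h^{1/2}$.
Stationary states are the critical points in $h^1$ of
\[
K=\tfrac12H-\lambda Q-\omega(Q-E).
\]
The right side of \eqref{flow} maps $h^1$ to $\ell^2$, because $S_{njkl}\le n+1$ and $H^1(\mathbb S^1)$
is an algebra. Thus a stationary state with $\omega\ne0$ belongs to $h^2$.

For a real stationary state $A$, the quadratic term of $K(A+z)$ is
\begin{equation}\label{hess}
K''_A(z)=\sum_{n+j=k+l}S_{njkl}\left[2A_jA_l\bar z_nz_k+A_kA_l\Re(z_nz_j)\right]
-\sum_n(n+1)(\lambda-n\omega)|z_n|^2 .
\end{equation}
It splits as $K''_A(a+ib)=\langle L_+a,a\rangle+\langle L_-b,b\rangle$ for real $a$ and $b$.
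If $\omega>0$, then $K''_A-\omega E$ is bounded on $h^{1/2}$, hence compact on $h^1$.
Positivity of $K''_A$ on a closed subspace of $h^1$ then implies coercivity there, and so it
persists under small perturbations.

Suppose that $A$ has at least two nonzero entries, and put
\begin{align*}
\cT_A&=\{z\in h^1:\ \langle MA,\Re z\rangle=\langle M^2A,\Re z\rangle=0\},\\
Y_A&=\{z\in h^1:\ \langle MA,z\rangle=\langle M^2A,z\rangle=0\}.
\end{align*}
The space $\cT_A$ is tangent to the level set of $(Q,E)$. For $\omega\neq0$ it is the direct sum of $Y_A$ and
the tangent plane ${\rm span}_\R\{iA,iMA\}$ of the orbit, which lies in the kernel of $K''_A$.
We call $A$ a \emph{nondegenerate minimizer} if $K''_A$ is positive definite on $Y_A$, and a
\emph{saddle point} if $K''_A$ takes both signs on $\cT_A$. The \emph{index} of $A$ is the number of
negative directions of $K''_A$ on $Y_A$. We recall the standard stability argument; compare \cite{GSS90}.

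\begin{lemma}\label{lem-stab}
The orbit of a nondegenerate minimizer with $\omega>0$ is a strict local minimizer of $H$ for fixed
$Q$ and $E$, and it is stable in $h^1$ under the flow.
\end{lemma}

\begin{proof}
The functional $V=K+C(Q-Q(A))^2+C(E-E(A))^2$ is conserved, constant on orbits, and critical at $A$.
For large $C$ its Hessian is coercive on
\[
X=\{z\in h^1:\ \langle MA,\Im z\rangle=\langle M^2A,\Im z\rangle=0\}.
\]
The Gram matrix of $A$ and $MA$ in $h^{1/2}$ is invertible. By the implicit function theorem, every
$\alpha$ near the orbit can be rotated to a point of $A+X$ near $A$. Hence
${\rm dist}_{h^1}(\alpha,{\rm orbit})^2\lesssim V(\alpha)-V(A)$ near the orbit, which gives both claims.
\end{proof}

\subsection{Limits of the pair of states}

Theorem \ref{thm-explicit} below contains a proof that \eqref{pair}--\eqref{freq} is stationary.
Let $p\to0$. For the upper sign, choose $c=-1+\cO(p^2)$ so that $\lambda=1$. Then, in $\R\times h^1$,
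\begin{equation}\label{upper}
(\omega,A)\to(\tfrac16,e_0),\qquad A_2=-p^2+\cO(p^4),\qquad A_3=-2p^3+\cO(p^5).
\end{equation}
For the lower sign, choose $c=p^{-1}+\cO(p)$ so that $\lambda-\omega=1$. Then
\begin{equation}\label{lower}
(\omega,A)\to(\tfrac23,e_1).
\end{equation}

\section{Bifurcations from the first two eigenmodes}\label{sec-bif}

In this section all sequences are real. Fix $N\in\{0,1\}$ and scale the amplitude so that $\lambda=1+N\omega$.
The stationary equation is $G(A,\omega)=0$, where $G=\frac12\nabla K$ is the polynomial map
from $h^1\times\R$ to $h^{-1}$ given by
\[
G_n=\sum_{n+j=k+l}S_{njkl}A_jA_kA_l-(n+1)A_n+\omega(n+1)(n-N)A_n .
\]
For $d\ge1$, let $X_d$ be the space of sequences supported on $N+d\mathbb Z$.
The relation $n+j=k+l$ gives two symmetries:
\begin{itemize}
\item[(S1)] $G$ preserves the property of being supported on $N+d\mathbb Z$;
\item[(S2)] on $X_d$, the map $G$ commutes with $A_n\mapsto(-1)^{(n-N)/d}A_n$.
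\end{itemize}

The linearization $L(\omega)$ of $G$ at $e_N$ has the entries
\begin{equation}\label{L}
L_{NN}=2(N+1),\qquad L_{nn}=2N+1-n+\omega(n+1)(n-N)\quad(n>2N).
\end{equation}
For $N=1$ there is also the block
$\left[\begin{smallmatrix}1-\omega&1\\1&1+3\omega\end{smallmatrix}\right]$ on the modes $0$ and $2$.
All other entries vanish. For $\omega>0$, the operator $L(\omega):h^1\to h^{-1}$ is symmetric and
Fredholm of index zero.

The entry $L_{mm}$ vanishes at
\[
\omega_m=\frac{m-2N-1}{(m+1)(m-N)},\qquad m>2N .
\]
For $N=1$ the block is singular at $\omega_1=0$ and at $\omega_2=2/3$. The second value exceeds every other
$\omega_m$, and its null vector is $3e_0-e_2$. For distinct $m,l>2N$, the equation $\omega_m=\omega_l$ reads
$(m-1)(l-1)=2$ if $N=0$, and $(m-3)(l-3)=8$ if $N=1$. Thus the kernel is simple except at
\[
N=0:\ \ \omega_2=\omega_3=\tfrac16;\qquad
N=1:\ \ \omega_5=\omega_7=\tfrac1{12},\ \ \omega_4=\omega_{11}=\tfrac1{15},\ \ \omega_1=\omega_3=0 .
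\]
The last point is treated in \cite{BHP20} only by a formal series, and we do not classify the solutions there.

\begin{theorem}\label{thm-simple}
Let $\omega_m$ be a simple point. Put $v=3e_0-e_2$ if $(N,m)=(1,2)$, and $v=e_m$ otherwise.
There is a unique smooth branch of solutions with $\langle A,v\rangle=\epsilon\langle v,v\rangle$ and
\begin{equation}\label{est-simple}
|\omega-\omega_m|+\|A-e_N-\epsilon v\|_{h^1}\lesssim\epsilon^2 .
\end{equation}
If $\omega_m>0$, it contains all solutions near $(\omega_m,e_N)$ with $A\ne e_N$.
For $(N,m)=(0,1)$ it is the ground state. For $(N,m)=(1,2)$ it is \eqref{pair} with the lower sign, up to {\rm(S2)}.
\end{theorem}

\begin{proof}
Let $\omega_m>0$. The Crandall--Rabinowitz theorem \cite{CR71} states that if the linearization along a
line of trivial solutions has kernel $\R v$ and a range of codimension one that does not contain $L'(\omega_m)v$,
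then the nearby nontrivial solutions form one smooth curve $A=e_N+\epsilon v+\cO(\epsilon^2)$.
It applies here, because $\langle L'(\omega_m)v,v\rangle$ equals $-6$ for $(N,m)=(1,2)$ and
$(m+1)(m-N)$ otherwise. By (S1) it also applies in $X_{m-N}$, so the curve lies in that space.
There (S2) changes the sign of $\epsilon$, so $\omega$ is even in $\epsilon$. This gives \eqref{est-simple}.
The identification for $(N,m)=(1,2)$ follows from \eqref{lower}.

Let $(N,m)=(0,1)$, so that $\omega_m=0$. The ground state satisfies \eqref{est-simple} with $\epsilon=p(1-p^2)$.
Any solution satisfying \eqref{est-simple} with small $\epsilon\neq0$ has $Z(A)=2\epsilon+\cO(\epsilon^2)\ne0$,
hence $\omega=0$. The operator $L(0):h^{1/2}\to h^{-1/2}$ is invertible on the complement of $e_1$.
So there is at most one solution near $e_0$ with $\omega=0$ and $A_1=\epsilon$.
\end{proof}

\begin{theorem}\label{thm-double}
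Let $(N,m,l)$ be $(0,2,3)$, $(1,5,7)$ or $(1,4,11)$. Put $\omega_*=\omega_m=\omega_l$, $\epsilon=A_m$ and $\mu=A_l$.
All solutions near $(\omega_*,e_N)$ with $A\neq e_N$ satisfy
\begin{equation}\label{est-double}
|\omega-\omega_*|+\|A-e_N-\epsilon e_m-\mu e_l\|_{h^1}\lesssim\epsilon^2+\mu^2 .
\end{equation}
In the first two cases they form exactly three branches, smoothly parameterized by $(\epsilon,\mu)$:
\begin{itemize}
\item[(i)] $\epsilon=0$, $\mu\ne0$;
\item[(ii)] $\epsilon\ne0$, $\mu=0$;
\item[(iii)] $\epsilon<0$, $\mu=\pm2|\epsilon|^{3/2}(1+\cO(\epsilon))$, the two signs being exchanged by {\rm(S2)}.
\end{itemize}
In the third case they form exactly the two branches {\rm(i)} and {\rm(ii)}.
For $(0,2,3)$, branch {\rm(iii)} is \eqref{pair} with the upper sign.
\end{theorem}

\begin{proof}
{\bf Step 1: reduction.} Write $\omega=\omega_*+\Omega$ and $A=e_N+v+b$, where $v=\epsilon e_m+\mu e_l$ and
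$b_m=b_l=0$. Put $\rho=|\epsilon|+|\mu|$. By the implicit function theorem, the equations $G_n=0$ with
$n\ne m,l$ have a unique small solution $b=\cO(\rho^2)$, analytic in $(\epsilon,\mu,\Omega)$.
By uniqueness, $b$ inherits (S1) and (S2). In particular, $v\in X_d$ implies $b\in X_d$.

For $(1,5,7)$, all nearby solutions therefore lie in $X_2$. The substitution $A_{2n+1}=B_n$ turns
$G_{2n+1}(A,\omega)$ into $2G_n(B,2\omega)$ with $N=0$. This reduces the case $(1,5,7)$ to $(0,2,3)$.

In the other two cases, neither of $m-N$ and $l-N$ divides the other. By (S1), $G_m$ vanishes
when $\epsilon=0$ and $G_l$ vanishes when $\mu=0$. With $W=\frac12K(e_N+v+b)$, the two remaining equations are thus
\[
G_m=\partial_\epsilon W=\epsilon f=0,\qquad G_l=\partial_\mu W=\mu g=0,
\]
where $f$ and $g$ are analytic.

{\bf Step 2: the cubic normal form.} Let $q(a)$ be the quadratic term of $G(e_N+a,\omega)$, so that
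\[
\tfrac12K(e_N+a)={\rm const}+\tfrac12\langle La,a\rangle+\tfrac13\langle q(a),a\rangle+\tfrac14H(a).
\]
Every coefficient $S$ that occurs in $q(v)$ equals $N+1$, and
\[
\frac{q(v)}{N+1}=2(\epsilon^2+\mu^2)e_N+\epsilon^2e_{2m-N}+\mu^2e_{2l-N}
+2\epsilon\mu\,(e_{l+m-N}+e_{l-m+N}).
\]
These five modes are distinct and differ from $m$ and $l$. By \eqref{L}, the entries $L_{nn}(\omega_*)$ on them are, in order,
\[
2,\ \tfrac13,\ 2,\ 1,\ \tfrac13\quad\text{for }(0,2,3),\qquad
4,\ -\tfrac45,\ \tfrac{34}3,\ 2,\ -\tfrac45\quad\text{for }(1,4,11).
\]
Since $b=-L^{-1}q(v)+\cO(\rho^3)$, we obtain
\begin{gather}
W={\rm const}+\tfrac12\Omega\langle L'v,v\rangle+\tfrac14P+\cO(\rho^5+|\Omega|\rho^4),\notag\\
P=H(v)-2\sum_{n\neq m,l}\frac{q(v)_n^2}{L_{nn}(\omega_*)},\label{P}
\end{gather}
where $H(v)=(m+1)(\epsilon^4+4\epsilon^2\mu^2)+(l+1)\mu^4$. This gives
$P=-7\epsilon^4-28\epsilon^2\mu^2-\mu^4$ and $P=7\epsilon^4+28\epsilon^2\mu^2+\frac{56}{17}\mu^4$, respectively.
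Up to terms $\cO(\rho^3+|\Omega|\rho^2)$, we therefore have
\begin{align}
(0,2,3):&& f&=6\Omega-7\epsilon^2-14\mu^2,& g&=12\Omega-14\epsilon^2-\mu^2,\label{nf0}\\
(1,4,11):&& f&=15\Omega+7\epsilon^2+14\mu^2,& g&=120\Omega+14\epsilon^2+\tfrac{56}{17}\mu^2.\label{nf1}
\end{align}

{\bf Step 3: the branches.} A solution with $\rho\ne0$ has $f=0$ or $g=0$. Hence $\Omega=\cO(\rho^2)$, which
proves \eqref{est-double}. If $\epsilon=0$, the equation $g=0$ determines $\Omega$ as an analytic function
of $\mu$, and this is branch (i). In the same way, $\mu=0$ and $f=0$ give branch (ii).
Any other solution has $f=g=0$. For $(1,4,11)$ this is impossible, since \eqref{nf1} gives $\rho^2\lesssim8f-g$.

For $(0,2,3)$, the symmetry (S2) with $d=1$ shows that $f$ and $g$ are even in $\mu$. They are thus
analytic functions of $(\epsilon,\nu,\Omega)$, where $\nu=\mu^2$. At the origin,
\[
\det\frac{\partial(f,g)}{\partial(\Omega,\nu)}=\det\begin{bmatrix}6&-14\\12&-1\end{bmatrix}\ne0 .
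\]
So the small solutions of $f=g=0$ form one analytic curve $(\Omega(\epsilon),\nu(\epsilon))$.
By \eqref{upper}, the states \eqref{pair} with the upper sign lie on this curve, and they cover all
small $\epsilon<0$. They give
\begin{equation}\label{cusp}
\nu(\epsilon)=-4\epsilon^3+\cO(\epsilon^4),
\end{equation}
which by analyticity holds for both signs of $\epsilon$. A real $\mu\ne0$ with $\mu^2=\nu(\epsilon)$ exists
exactly when $\epsilon<0$. This is branch (iii).
\end{proof}

\begin{rem}
The reduction in \cite{BHP20} is carried out in a smaller weighted space, so uniqueness in $h^1$
includes the uniqueness proved there. The normal form for $(1,4,11)$ appears there with the opposite
sign of $\Omega$, which does not affect the count.
\end{rem}

\section{Variational characterization of the explicit states}\label{sec-sos}

Sequences are now complex. For fixed $n$, put
\[
x_k=\alpha_k\alpha_{n-k},\qquad u_i=(i+1)(i+2),\qquad w_i=n-1-2i .
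\]
Let $I_n=\{i\in\N: w_i>0\}$. For $i\le j$ in $I_n$, define
\[
y_i=\frac{x_{i+1}-x_i}{w_i},\qquad \Gamma_{ij}=\Gamma_{ji}=u_iw_iw_j^2>0 .
\]

\begin{lemma}\label{lem-sos}
For every $\alpha\in h^1$,
\begin{equation}\label{sos}
H-\frac{7Q^2-E^2}{6}=\frac{|Z|^2}{6}+R,\qquad
R=\sum_{n}\ \sum_{\substack{i,j\in I_n\\ i<j}}\Gamma_{ij}\,|y_i-y_j|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta_k=\min(k,n-k)$. By \eqref{rowsum} and the symmetry $x_k=x_{n-k}$,
\begin{equation}\label{deficit}
Q^2-H=\sum_n\ \sum_{\substack{0\le k,l\le n\\ \delta_k<\delta_l}}(\delta_k+1)\,|x_l-x_k|^2 .
\end{equation}
Insert $x_l-x_k=\sum_{\delta_k\le i<\delta_l}w_iy_i$. For $i\le j$, the product $w_iw_j\bar y_iy_j$ occurs when
$\delta_k\le i$ and $\delta_l>j$. The weights $\delta_k+1$ of these $k$ add up to $u_i$, and there are $w_j$ such $l$. Hence
\begin{equation}\label{first}
Q^2-H=\sum_n\sum_{i,j\in I_n}\Gamma_{ij}\,\bar y_iy_j .
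\end{equation}
Next, $\sum_ku_k|\alpha_{k+1}|^2=E-Q$ and $\sum_ku_k|\alpha_k|^2=E+Q$. Lagrange's identity, with $n=k+l+1$, gives
\begin{equation}\label{second}
E^2-Q^2-|Z|^2=\sum_{k<l}u_ku_l|\alpha_{k+1}\alpha_l-\alpha_k\alpha_{l+1}|^2
=\sum_n\sum_{i\in I_n}u_iu_{n-1-i}w_i^2\,|y_i|^2 .
\end{equation}
The coefficients in \eqref{second} are six times the row sums of $\Gamma$. Indeed, with $w=w_i$,
\begin{align*}
\sum_{j\in I_n}\Gamma_{ij}&=w^2\sum_{j\le i}u_jw_j+u_iw\sum_{j\in I_n,\,j>i}w_j^2\\
&=w^2\,\frac{u_i(i+3)(2w+i)}{6}+u_iw\,\frac{w(w-1)(w-2)}{6}\\
&=\tfrac16u_iw^2(w+i+1)(w+i+2)=\tfrac16u_iu_{n-1-i}w^2 .
\end{align*}
One sixth of \eqref{second} minus \eqref{first} is therefore
$\sum_n\sum_{i,j}\Gamma_{ij}(|y_i|^2-\bar y_iy_j)=R$. This is \eqref{sos}.
\end{proof}

For example, the first term of $R$ comes from $n=4$ and equals
$\frac23|\alpha_0\alpha_4-4\alpha_1\alpha_3+3\alpha_2^2|^2$.
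We now find the zeros of $R$. Let $T$ be the shift $(T\alpha)_n=\alpha_{n+1}$.

\begin{lemma}\label{lem-zero}
{\rm(a)} $R(\alpha)=0$ if and only if $(T-p)^2\alpha=0$ for some $p\in\mathbb C$.

{\rm(b)} Let $A_n=(\beta+\gamma n)p^n$ with $\gamma p\ne0$ and $|p|<1$. If $R(A+\eta z)=o(\eta^2)$ as the real
number $\eta$ tends to zero, then $(T-p)^3z=0$.
\end{lemma}

\begin{proof}
For a symmetric vector $(x_0,\dots,x_n)$, the $y_i$ are all equal exactly when $x_k$ is a polynomial of
degree at most two in $k$, that is, when its third differences vanish. So $R(\alpha)=0$ is equivalent to
$(T_1-T_2)^3(\alpha\otimes\alpha)=0$, where $T_1$ and $T_2$ shift the two factors.
This operator is unchanged if $T$ is replaced by $U=T-p$. With $a\wedge b=a\otimes b-b\otimes a$,
the condition becomes, for any choice of $p$,
\begin{equation}\label{wedge}
U^3\alpha\wedge\alpha=3\,U^2\alpha\wedge U\alpha .
\end{equation}

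(a) If $U^2\alpha=0$, then \eqref{wedge} holds. Conversely, assume \eqref{wedge}. We may suppose that $\alpha$ and $T\alpha$
are independent, since otherwise the claim is clear. The exterior product of \eqref{wedge} with $\alpha$ shows that
$T^2\alpha\in{\rm span}\{\alpha,T\alpha\}$. By completing the square, we can choose $p$ so that $U^2\alpha=\kappa\alpha$.
Then \eqref{wedge} reads $4\kappa\,U\alpha\wedge\alpha=0$, so $\kappa=0$.

(b) Each square in $R(A+\eta z)$ is $o(\eta^2)$, so $z$ satisfies the linearization of \eqref{wedge}.
As $U^2A=0$, this is $U^3z\wedge A=3\,U^2z\wedge UA$. The sequences $A$ and $UA$ are independent, so
as before $U^2z=\kappa A+\kappa'UA$. Then $U^3z=\kappa UA$ and $4\kappa\,UA\wedge A=0$. Hence $U^3z=0$.
\end{proof}

\begin{theorem}\label{thm-explicit}
{\rm(a)} The ground state \eqref{ground} is a global maximizer of $H$ for fixed $Q$.

{\rm(b)} Let $0<Q_0<E_0<2Q_0$. The minimum of $H$ on $\{\alpha\in h^1:Q=Q_0,\ E=E_0\}$ equals
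$(7Q_0^2-E_0^2)/6$. It is attained on exactly one orbit, which is the orbit of a state \eqref{pair}.
Every state \eqref{pair} arises in this way. It is stationary with the frequencies \eqref{freq},
it is a nondegenerate minimizer, and it is orbitally stable in $h^1$.
\end{theorem}

\begin{proof}
(a) The right side of \eqref{deficit} is nonnegative and vanishes for geometric sequences.
This is the argument of \cite{BHP19}.

(b) {\bf Step 1: the minimizers.} Let $F\ge0$ denote either side of \eqref{sos}. By Lemma \ref{lem-zero},
$F(\alpha)=0$ means that $Z=0$ and $(T-p)^2\alpha=0$. If $p=0$, these conditions leave only multiples of $e_0$ and
$e_1$, for which $E=Q$ or $E=2Q$. If $p\ne0$ and $\alpha\neq0$, then $\alpha_n=(\beta+\gamma n)p^n$ with $|p|<1$,
and $Z=0$ forces $\gamma\ne0$. After a rotation of phases we have $0<p<1$ and
\begin{equation}\label{family}
\alpha_n=c(1-p^2)(n+1-s+\tau)p^n,\qquad s=\frac{1+p^2}{1-p^2}>1,\quad c>0,\quad\tau\in\mathbb C .
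\end{equation}
The weights $(1-p^2)^2(n+1)p^{2n}$ add up to one. With respect to them, the first three moments of
$n+1-s$ are $0$, $(s^2-1)/2$ and $s(s^2-1)/2$. It follows that
\begin{gather*}
Q=c^2\left(|\tau|^2+\tfrac12(s^2-1)\right),\qquad E=sQ+c^2(s^2-1)\left(\tfrac12s+\Re\tau\right),\\
Z=c^2p(s+1)\left(|\tau|^2+s\Re\tau+s^2-1+i\Im\tau\right).
\end{gather*}
Thus $Z=0$ exactly when $\tau$ is real and $(s,\tau)$ lies on the arc
\begin{equation}\label{arc}
s^2+s\tau+\tau^2=1,\qquad s>1 .
\end{equation}
The two roots $\tau=-\frac12(s\pm\sqrt{4-3s^2})$ turn \eqref{family} into \eqref{pair}. On the arc,
\[
Q=\tfrac12c^2\tau(\tau-s),\qquad E=-c^2\tau,\qquad 2Q/E=s-\tau .
\]
The arc joins $(1,0)$ to $(1,-1)$ along the ellipse $3(s+\tau)^2+(s-\tau)^2=4$. We have $s+\tau>0$ on it,
because $\tau(s+\tau)=1-s^2<0$. Hence $s-\tau\in(1,2)$ is a regular coordinate on the arc, and $(Q,E)$
maps the states \eqref{pair} with $c>0$ diffeomorphically onto $\{0<Q<E<2Q\}$.
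This proves the statements about the minimum.

{\bf Step 2: stationarity.} Let $A$ be such a state, with values $(Q_0,E_0)$. With the frequencies \eqref{freq},
\begin{equation}\label{KF}
K=\tfrac12F+\tfrac7{12}(Q-Q_0)^2-\tfrac1{12}(E-E_0)^2+{\rm const}.
\end{equation}
Since $A$ minimizes $F$, it is a critical point of $K$, and $K''_A\ge0$ on $\cT_A$.

{\bf Step 3: nondegeneracy.} Let $z\in Y_A$ satisfy $K''_A(z)=0$. By \eqref{KF}, $F(A+\eta z)=o(\eta^2)$.
Hence $dZ(z)=0$, and by Lemma \ref{lem-zero} the entry $z_n$ is $p^n$ times a polynomial of degree at most two.
Such sequences form the tangent space of the family $(\beta+\gamma n)p^n$. So $z$ is a variation of
$c$, $s$, $\tau$ and the two phases. The condition $dZ(z)=0$ makes the variation of $(s,\tau)$ real and
tangent to \eqref{arc}. By Step 1, the conditions $dQ(z)=dE(z)=0$ then fix $c$, $s$ and $\tau$.
Thus $z$ is tangent to the orbit, and $z\in Y_A$ gives $z=0$. Stability follows from Lemma \ref{lem-stab}.
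\end{proof}

\begin{rem}
The derivatives of $A$ with respect to $Q_0$ and $E_0$ lie in the kernel of the Hessian of $F$, and they span
a complement of $\cT_A$. By \eqref{KF}, $L_+$ therefore has one negative eigenvalue and no kernel,
while $L_-\ge0$ has a double zero eigenvalue. This holds for every admissible $p$, as observed
numerically in \cite[Section 7]{BHP20}.
\end{rem}

\section{Variational characterization of the remaining states}\label{sec-other}

At $A=e_N$, formula \eqref{hess} gives $L_+=L(\omega)$. The operator $L_-$ is obtained from it by replacing
$L_{NN}$ with zero and changing the sign of the off-diagonal entries. Moreover,
\begin{equation}\label{entries}
\begin{aligned}
N=0:&\quad L_{nn}(\tfrac16)=\tfrac16(n-2)(n-3),&& n\ge1,\\
N=1:&\quad L_{nn}(\tfrac3{35})=\tfrac1{35}(n-6)(3n-17),&& n\ge3 .
\end{aligned}
\end{equation}

\begin{theorem}\label{thm-other}
The following holds for real stationary states $A\neq e_N$ close enough to the bifurcation point.
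\begin{itemize}
\item[(a)] The branch leaving $(3/35,e_1)$ consists of nondegenerate minimizers, which are orbitally stable in $h^1$.
\item[(b)] Branches {\rm(i)} and {\rm(ii)} at $(1/6,e_0)$ consist of saddle points of index $2$ and $1$, respectively.
On both, $K''_A$ has no kernel in $Y_A$.
\item[(c)] All states near $(\omega_m,e_0)$ with $m\ge4$, and near $(\omega_m,e_1)$ with $m\ne2,6$, are saddle points.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Along a branch $A=e_N+\epsilon e_m+\cO(\epsilon^2)$, the space $Y_A$ is the joint kernel of the functionals
$MA$ and $\epsilon^{-1}M(M-N-1)A$. As $\epsilon\to0$, they converge in $h^{-1}$ to nonzero multiples of $e_N$ and $e_m$.
So $Y_A$ tends to $\{z_N=z_m=0\}$. For $(N,m)=(1,6)$, the limiting Hessian is positive on this space,
by \eqref{entries} and because the $2\times2$ blocks are positive for $0<\omega<2/3$.
Positivity persists for small $\epsilon$, and Lemma \ref{lem-stab} applies.

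(b) The state $A$ is supported on $d\N$, with $d=3$ on (i) and $d=2$ on (ii). The first sum in \eqref{hess}
couples only modes with $n\equiv k$ or $n\equiv-j$ modulo $d$. Hence $K''_A$ splits between sequences supported on
$d\N$ and sequences supported off $d\N$. On the first part of $Y_A$ it is positive, by the argument of (a).
The second part lies entirely in $Y_A$, and it contains one null mode $e_r$ of $L(1/6)$, where $r=5-d$.

Consider real sequences $a$ supported off $d\N$. By \eqref{entries}, $L_+$ is positive on those with $a_r=0$.
It is therefore positive, or nondegenerate with one negative direction, according as
\[
\sigma=\min\{\langle L_+a,a\rangle:\ a_r=1\}
\]
is positive or negative. This Schur complement is the second derivative of the reduced function $W$ with respect
to $A_r$. So $\sigma=f$ on (i), and $\sigma=g$ on (ii).

On (i) we have $g=0$, and \eqref{nf0} gives $\sigma=-\frac{27}2\mu^2+\cO(\mu^3)<0$.
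Multiplying $z_n$ by $i$ for $n\equiv1$ and by $-i$ for $n\equiv2$ modulo $3$ preserves \eqref{hess}, and it
exchanges real and imaginary sequences. Each of the two thus contributes one negative direction, and the index is $2$.

For (ii), solve $f=0$ for $\Omega$. Then $g$ becomes a function of $(\epsilon,\nu)$ with $\partial_\nu g=27$ at the
origin, and it vanishes at $\nu=\nu(\epsilon)$. By \eqref{cusp}, its value at $\nu=0$ is
$\sigma=108\epsilon^3+\cO(\epsilon^4)$. The rotation $z_n\mapsto i^nz_n$ maps the state with parameter $\epsilon$ to the state
with parameter $-\epsilon$, and it maps imaginary sequences on the odd modes to real ones. So exactly one of the
real and imaginary parts has a negative direction, and the index is $1$.

(c) Imaginary perturbations always belong to $\cT_A$, so it suffices to show that $L_-$ takes both signs.
This is an open condition, and we check it at $e_N$. For $N=0$, \eqref{entries} gives $0<\omega_m<1/6$, so
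$L_-$ is negative on $e_2$ and positive on $e_1$. For $N=1$, it gives $0\le\omega_m<3/35$, so
$L_-$ is negative on $e_6$ and positive on $e_0-e_2$.
\end{proof}

\begin{rem}
The unconstrained counts for $L_+$ in \cite{BHP20} follow as well. Near $(1/6,e_0)$, the operator $L_+$ has as many
negative and zero eigenvalues as the Hessian of $W$ in $(\epsilon,\mu)$. To leading order, this Hessian is
${\rm diag}(-\frac{27}2\mu^2,-2\mu^2)$ on (i) and ${\rm diag}(-14\epsilon^2,108\epsilon^3)$ on (ii). Thus the negative
direction in (b) on branch (ii) belongs to $L_-$ for $\epsilon>0$ and to $L_+$ for $\epsilon<0$.
At $(3/35,e_1)$, formula \eqref{P} with $v=\epsilon e_6$ gives $P=-\frac92\epsilon^4$, so that
$\partial_\epsilon^2W=-9\epsilon^2$ to leading order on the branch. In all three cases $L_+$ has no kernel.
\end{rem}

\end{document}
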